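\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{The spectral constant of the deformed numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constant in Crouzeix's inequality for the deformed
numerical range $W^\rho(T)$ of Pagacz, Pietrzycki and Wojtylak. It is $2$ for
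$1\le\rho\le2$, and it is infinite for every $\rho>2$. The upper bound comes
from a winding number criterion for a Jordan domain, not necessarily convex,
to be a $2$-spectral set.
\end{abstract}

\maketitle

\section{Introduction}

Crouzeix \cite{Cr04} conjectured that every bounded Hilbert space operator $T$
with numerical range $W(T)$ satisfies
\begin{equation}\label{eq:crouzeix}
  \|p(T)\|\le 2\sup_{W(T)}|p|\qquad (p\in\C[z]).
\end{equation}
This was recently proved by Jin \cite{Jin} and by Lorist and Schwenninger
\cite{LS}, and it was extended to matrix-valued polynomials in \cite{OAI}.

To connect \eqref{eq:crouzeix} with von Neumann's inequality, Pagacz,
Pietrzycki and Wojtylak \cite{PPW} introduced a family of compact convex sets
$W^\rho(T)$, $\rho\ge1$, called the deformed numerical ranges of $T$; see
Definition~\ref{def:range}. The set $W^2(T)$ is the closure of $W(T)$, and
$W^\rho(T)$ lies in the closed unit disk exactly when $T$ has a unitary
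$\rho$-dilation. They studied the least constant $\Psi_\rho(T)\le\infty$ for
which
\[
  \|p(T)\|\le \Psi_\rho(T)\max_{W^\rho(T)}|p|\qquad(p\in\C[z]),
\]
and in particular its dependence on $\rho$. If $W^\rho(T)$ is a disk centered
at the origin, then $\Psi_\rho(T)\le\rho$ by the theorem of Okubo and Ando
\cite{OA}. The analogue of Crouzeix's problem for this family is the following.

\begin{problem}\label{prob}
Find $\Psi_\rho=\sup_{T\neq0}\Psi_\rho(T)$. Is it finite? Is it equal to
$\rho$?
\end{problem}

As far as we know, $\Psi_\rho$ has not been determined for any $\rho\ne2$. We
find it for all $\rho$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1\le\rho\le2$, then $\Psi_\rho=2$.
\item If $\rho>2$, then there is an operator $T$ with $\Psi_\rho(T)=\infty$.
Moreover, for each $n\ge1$ there is a matrix $T$ of order $4n+4$ such that $0$
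is interior to $W^\rho(T)$ and
\[
  \Psi_\rho(T)\ge\frac{\rho-2}{25}\,\log(2n+1).
\]
\end{enumerate}
\end{theorem}

Part (i) does not follow from \eqref{eq:crouzeix} by inclusion. For $\rho<2$,
the set $W^\rho(T)$ need not contain $W(T)$ if the origin lies outside
$\overline{W(T)}$. In that case we prove more. By definition, $W^\rho(T)$ is
the convex hull of a compact set $\Lambda_\rho(T)$, and passing to the convex
hull turns out to be unnecessary.

\begin{theorem}\label{thm:nonconvex}
If $1\le\rho\le2$ and $0\notin\overline{W(T)}$, then
\[
  \|p(T)\|\le2\max_{\Lambda_\rho(T)}|p|\qquad(p\in\C[z]).
\]
\end{theorem}

For $\rho=1$ this reads
\[
  \|p(T)\|\le 2\sup_{\|h\|=1}
  \left|p\left(\|Th\|\,\frac{\ip{Th}{h}}{|\ip{Th}{h}|}\right)\right| .
\]
The set on the right records the gain and the phase of $T$ at each vector, and
it can be far from convex. For a unitary it is an arc of the circle. For any
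fixed $\rho$, applying Theorem~\ref{thm:nonconvex} to $T+t$ and letting
$t\to\infty$ gives back \eqref{eq:crouzeix}.

We deduce Theorem~\ref{thm:nonconvex} from a general criterion.

\begin{theorem}\label{thm:criterion}
Let $T\in B(\H)$, and let $\Omega\supset\sigma(T)$ be a bounded Jordan domain
with smooth boundary. Let $L$ be a $B(\H)$-valued function, holomorphic near
$\overline\Omega$, whose values commute with $T$. Put
\[
  Q(z,h)=\ip{L(z)h}{(z-T)h}.
\]
Suppose that $\inf_{\|h\|=1}|Q(z,h)|>0$ for each $z\in\partial\Omega$, and
that $Q(\cdot,h)$ has winding number $-1$ along $\partial\Omega$ for some unit
vector $h$. Then $\|f(T)\|\le2\max_{\overline\Omega}|f|$ for every $f$ that is
holomorphic near $\overline\Omega$.
\end{theorem}

Taking $L=I$ gives \eqref{eq:crouzeix}. The proof in \cite{LS}, like the
earlier work \cite{DD,CP}, uses the positivity of the double-layer potential
$\Re\big(\nu(z)(z-T)^{-1}\big)$, where $\nu$ is the outer unit normal. Crouzeix
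and Greenbaum \cite{CG19,CG26} and Putinar and Tsikalas \cite{PT} treat
nonconvex domains by assuming a lower bound for the same potential. The
hypothesis of Theorem~\ref{thm:criterion} provides positivity only in some
direction, which need not be the normal. We correct the direction with a
holomorphic weight. The resulting positive kernel no longer has a scalar as its
total mass, but the main lemma of \cite{LS} can be adapted to allow for this.
Hypotheses on the numerical range of an operator function along a contour are
familiar from the factorization theory of Markus and Matsaev; see \cite{Mar}.

That argument is limited to scalar functions. For matrix-valued functions we
obtain the same threshold $\rho=2$, with a larger constant.

\begin{theorem}\label{thm:complete}
If $1\le\rho\le2$ and $T\ne0$, then
\[
  \|F(T)\|\le\frac{3+\sqrt{13}}{2}\,\max_{z\in W^\rho(T)}\|F(z)\|
\]
for all matrix-valued polynomials $F$, of any size.
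\end{theorem}

We do not know whether this constant can be lowered to $2$ when $\rho<2$.

\section{Definitions}

Hilbert spaces are complex, and inner products are linear in the first
variable. We write $\Re X=(X+X^*)/2$ for an operator $X$. Throughout,
$T\in B(\H)$ is nonzero.

\begin{definition}[\cite{PPW}]\label{def:range}
Let $\rho\ge1$. For a unit vector $h$, put
\[
  \lambda=\ip{Th}{h},\qquad
  \Delta=(\rho-1)^2|\lambda|^2+\rho(2-\rho)\|Th\|^2 .
\]
Call $h$ \emph{admissible} if $\lambda\ne0$ and $\Delta\ge0$, and in that case
put
\[
  \xi=\frac{\rho-1}{\rho}+\frac{\sqrt\Delta}{\rho|\lambda|},\qquad
  \zeta=\xi\lambda .
\]
Let $\Lambda_\rho(T)$ be the closure of the set of all these points $\zeta$.
The \emph{deformed numerical range} $W^\rho(T)$ is the convex hull of
$\Lambda_\rho(T)$.
\end{definition}

We write $\lambda(h)$, $\xi(h)$ and $\zeta(h)$ when the vector needs to be
shown. Multiplying $T$ by a nonzero scalar multiplies $\zeta$ by the same
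scalar. Since $\|(T-\lambda)h\|^2=\|Th\|^2-|\lambda|^2$, the number $\xi$ is
the larger root of the quadratic equation
\begin{equation}\label{eq:quadratic}
  (\xi-1)(\rho\xi+2-\rho)\,|\lambda|^2=(2-\rho)\,\|(T-\lambda)h\|^2 .
\end{equation}
In particular, $\Lambda_\rho(T)$ contains every nonzero approximate eigenvalue
of $T$.

If $1\le\rho\le2$, then $|\lambda|^2\le\Delta\le\|Th\|^2$. Hence every $h$ with
$\lambda\neq0$ is admissible, and
\begin{equation}\label{eq:basic}
  \xi\ge1,\qquad |\zeta|\le\|Th\| .
\end{equation}
These vectors are dense in the unit sphere. Indeed, if $\ip{Tg}{g}\ne0$, then
$\ip{T(h+tg)}{h+tg}$ is a nonzero polynomial in the real variable $t$.

The link with Theorem~\ref{thm:criterion} is the choice
$L(z)=\rho z+(2-\rho)T$. For a unit vector $h$, it gives
\begin{equation}\label{eq:Q}
  Q_\rho(z,h)=\rho|z|^2-\rho z\overline\lambda+(2-\rho)\overline z\lambda
  -(2-\rho)\|Th\|^2 .
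\end{equation}
The imaginary part is $-2\Im(z\overline\lambda)$. So if $\lambda\ne0$, the
zeros of $Q_\rho(\cdot,h)$ are the real multiples of $\lambda$ by the roots of
\eqref{eq:quadratic}. In particular, $Q_\rho(\zeta(h),h)=0$ for every
admissible $h$ and every $\rho\ge1$.

\section{The case $1\le\rho\le2$}

In this section we assume Theorem~\ref{thm:criterion}, which is proved in
Section~\ref{sec:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
After a rotation we may assume that $\Re T\ge\delta>0$. Then all unit vectors
are admissible and $\zeta$ is continuous on the unit sphere. Thus
$\Lambda=\Lambda_\rho(T)$ is compact and connected, and it lies in
$\{\Re z\ge\delta\}$ by \eqref{eq:basic}. Let $\widehat\Lambda$ be the union of
$\Lambda$ and the bounded components of its complement. The boundary of
$\sigma(T)$ consists of approximate eigenvalues, so
$\sigma(T)\subset\widehat\Lambda$.

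There are smoothly bounded Jordan domains $\Omega$ that contain
$\widehat\Lambda$ and shrink to it. One can use level curves of the Riemann map
of the complement of $\widehat\Lambda$, or circles if $\widehat\Lambda$ is a
point. Fix such a domain with closure in the open right half-plane. We check
the hypotheses of Theorem~\ref{thm:criterion} for $Q_\rho$.

The product of the roots of \eqref{eq:quadratic} is
$(\rho-2)\|Th\|^2/(\rho|\lambda|^2)\le0$. Therefore $\zeta(h)$ is the only zero
of $Q_\rho(\cdot,h)$ in the open right half-plane. This statement involves only
the pair $(\lambda,\|Th\|)$. It remains true for limits of such pairs, because
$\Re\lambda\ge\delta$, and the zero belonging to a limit pair lies in
$\Lambda$. As $\partial\Omega$ does not meet $\Lambda$, compactness gives
$\inf_{\|h\|=1}|Q_\rho(z,h)|>0$ for each $z\in\partial\Omega$.

Now fix $h$. At $z=\zeta(h)$, formula \eqref{eq:Q} yields
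\[
  |\partial_zQ_\rho|=\rho(\xi-1)|\lambda|
  <(\rho\xi+2-\rho)|\lambda|=|\partial_{\bar z}Q_\rho| .
\]
So the only zero of $Q_\rho(\cdot,h)$ in $\overline\Omega$ has negative
Jacobian, and the winding number along $\partial\Omega$ is $-1$.
Theorem~\ref{thm:criterion} gives $\|p(T)\|\le2\max_{\overline\Omega}|p|$. We
finish by shrinking $\Omega$ to $\widehat\Lambda$ and using the maximum
principle.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $1\le\rho\le2$. Then either $\overline{W(T)}\subset W^\rho(T)$ or
$0\notin\overline{W(T)}$. In both cases, $\sigma(T)\subset W^\rho(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\lambda$ lies on the segment from $0$ to $\zeta$. So if
$0\in W^\rho(T)$, the first alternative holds.

Otherwise, we may rotate $T$ so that $\Re\zeta(h)\ge\delta>0$ for all
admissible $h$. The numbers $\lambda$ and $\zeta$ have the same argument, and
$|\zeta|\le\|T\|$. Hence $|\lambda|\le C\Re\lambda$ with $C=\|T\|/\delta$. This
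means that the operators $\Re T$ and $C\Re T+\Im T$ both lie between $0$ and
$2C\Re T$. A positive operator $Y$ satisfies $\|Yh\|^2\le\|Y\|\ip{Yh}{h}$, so
there is a constant $C'$ with $\|Th\|^2\le C'\Re\lambda(h)$ for all unit
vectors $h$. For admissible $h$ we get
\[
  \delta^2\le|\zeta(h)|^2\le\|Th\|^2\le C'\Re\lambda(h).
\]
By density, $\Re T\ge\delta^2/C'$, which gives the second alternative.

Finally, $\sigma(T)\subset\overline{W(T)}$ always holds, and under the second
alternative we saw above that $\sigma(T)\subset\widehat\Lambda\subset
W^\rho(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
By Lemma~\ref{lem:dichotomy}, either \eqref{eq:crouzeix} or
Theorem~\ref{thm:nonconvex} shows that $\Psi_\rho(T)\le2$. For the lower bound,
observe that \eqref{eq:quadratic} and \eqref{eq:basic} imply
\begin{equation}\label{eq:close}
  |\zeta-\lambda|\le\frac{\|(T-\lambda)h\|^2}{2|\lambda|}.
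\end{equation}
Let $T_t=\left(\begin{smallmatrix}t&2\\0&t\end{smallmatrix}\right)$ with $t>1$.
Then $W(T_t)$ is the closed disk of radius $1$ about $t$, and
$\|(T_t-\lambda)h\|\le\|(T_t-t)h\|\le2$. By \eqref{eq:close}, the polynomial
$p(z)=z-t$ has modulus at most $1+2/(t-1)$ on $W^\rho(T_t)$. Since
$\|p(T_t)\|=2$, letting $t\to\infty$ gives $\Psi_\rho\ge2$.
\end{proof}

For $\rho<2$, the same matrices show that $W^\rho(T)$ need not contain $W(T)$.
Indeed, $\xi>1$ unless $h$ is an eigenvector, in which case $\zeta=t$. So
$\Re\zeta>t-1$ on the whole unit sphere, and $t-1\notin W^\rho(T_t)$.

\begin{remark*}
Theorem~\ref{thm:criterion} also applies to pencils. Suppose that $A$ and $B$
commute and that $0\notin\overline{W(B)}$. Take $T=B^{-1}A$ and $L=B^{-1}$.
Then $Q(z,Bg)$ is the complex conjugate of $z\ip{Bg}{g}-\ip{Ag}{g}$. Choosing
$\Omega$ as in the proof of Theorem~\ref{thm:nonconvex}, we obtain
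\[
  \|p(B^{-1}A)\|\le2\sup_{g\ne0}
  \left|p\left(\frac{\ip{Ag}{g}}{\ip{Bg}{g}}\right)\right|
  \qquad(p\in\C[z]).
\]
\end{remark*}

\section{The case $\rho>2$}

For $z\notin\sigma(T)$ and $v=(z-T)h$, we have
\[
  Q_\rho(z,h)=\ip{(2z(z-T)^{-1}+\rho-2)v}{v}.
\]
Consequently, $z$ cannot be one of the points $\zeta(h)$ if
\begin{equation}\label{eq:exclude}
  2\Re\big(z(z-T)^{-1}\big)\ge-\kappa\quad\text{for some }\kappa<\rho-2 .
\end{equation}
When $\rho>2$, this leaves room for a small perturbation of the kind that
McIntosh and Yagi \cite{MY} used to construct sectorial operators without a
bounded $H^\infty$ calculus.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let $\varepsilon=(\rho-2)/5$. Define matrices $D$ and $Z$ of order $2n$ by
\[
  D=\operatorname{diag}(e^{\pi},e^{2\pi},\dots,e^{2n\pi}),\qquad
  Z_{jk}=\frac1{|j-k|}\ \ (j\ne k),\qquad Z_{jj}=0 .
\]
Let $A_n=S^{-1}(D\oplus D)S$, where
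$S=\left(\begin{smallmatrix}I&\varepsilon Z\\0&I\end{smallmatrix}\right)$. For
$g$ holomorphic near $\sigma(D)$, we then have
\begin{equation}\label{eq:gA}
  g(A_n)=\begin{pmatrix}g(D)&\varepsilon[g(D),Z]\\0&g(D)\end{pmatrix},
\end{equation}
where $[X,Y]=XY-YX$.

Fix $z$ with $\Re z<0$, and put $r(a)=z/(z-a)$. On $[0,\infty)$ we have
$|r|\le1$ and $\Re r\ge0$, and the total variation of $r$ is
\[
  \int_0^\infty\frac{|z|}{|z-a|^2}\,da
  \le\int_0^\infty\frac{|z|}{|z|^2+a^2}\,da=\frac\pi2 .
\]
Let $P_j$ be the projection onto the first $j$ coordinates. The two nonzero
blocks of $[P_j,Z]$ are, up to signs and reordering, sections of the Hilbert
matrix, so $\|[P_j,Z]\|\le\pi$. Summation by parts gives
\[
  r(D)=r(e^{2n\pi})I+\sum_{j=1}^{2n-1}\big(r(e^{j\pi})-r(e^{(j+1)\pi})\big)P_j,
\]
and hence $\|[r(D),Z]\|\le\pi^2/2$. With $\kappa=\varepsilon\pi^2/2<\rho-2$,
formula \eqref{eq:gA} shows that
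\begin{equation}\label{eq:An}
  2\Re\big(z(z-A_n)^{-1}\big)\ge-\kappa,\qquad
  \|z(z-A_n)^{-1}\|\le1+\kappa\qquad(\Re z<0).
\end{equation}

Next, let $f(z)=z^i$. On the open right half-plane $|f|\le e^{\pi/2}$, and
$f(e^{j\pi})=(-1)^j$. The entry of $[f(D),Z]$ in an even row $j$ and an odd
column $k$ is $2/|j-k|$. We test this block on the constant unit vectors. There
are $2n-(2l-1)$ pairs of indices at distance $2l-1$, so
\[
  \|[f(D),Z]\|\ge\frac2n\sum_{l=1}^n\frac{2n-(2l-1)}{2l-1}
  =4\sum_{l=1}^n\frac1{2l-1}-2\ge\log(2n+1).
\]
Thus $\|f(A_n)\|\ge\varepsilon\log(2n+1)$.

For $\eta>0$, put $f_\eta(z)=(z+2\eta)^i$ and
\[
  T_\eta=A_n\oplus\eta\operatorname{diag}(1,i,-1,-i).
\]
The four added eigenvalues belong to $W^\rho(T_\eta)$, so $0$ is an interior
point of this set. If $\Re z<-\eta$ and $|a|=\eta$, then $\Re(z/(z-a))\ge0$.
Together with \eqref{eq:An}, this shows that $T_\eta$ satisfies
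\eqref{eq:exclude} whenever $\Re z<-\eta$. Hence
$W^\rho(T_\eta)\subset\{\Re z\ge-\eta\}$. By Runge's theorem, $f_\eta$ is a
locally uniform limit of polynomials on $\{\Re z>-2\eta\}$, and therefore
\[
  \Psi_\rho(T_\eta)\ge e^{-\pi/2}\|f_\eta(A_n)\| .
\]
As $\eta\to0$, the right side tends to $e^{-\pi/2}\|f(A_n)\|$. Since
$5e^{\pi/2}<25$, the matrix $T_\eta$ has the required properties for small
$\eta$.

Finally, let $T=\bigoplus_{n\ge1}A_n/\|A_n\|$. The estimates \eqref{eq:An} are
invariant under positive scaling, so they hold for $T$. Hence $\sigma(T)$ and
$W^\rho(T)$ lie in the closed right half-plane. Scaling $A_n$ multiplies
$f(A_n)$ by a unimodular number. Using $f_\eta$ as before, we get
$\Psi_\rho(T)\ge e^{-\pi/2}\varepsilon\log(2n+1)$ for all $n$.
\end{proof}

\section{Matrix-valued functions}

We add a scalar function to the double-layer potential to make it positive, as
in \cite{CG19}. The extra term that this produces is removed by the following
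orthogonality relation of Hartz and McCarthy. It is the matrix version of a
variational argument that appears in \cite{CGL}.

\begin{lemma}[{\cite[Lemma 4.1 and proof of Theorem 1.2]{HM}}]\label{lem:HM}
Let $\theta$ be a continuous unital homomorphism from a unital operator algebra
$\A$ to $B(\H)$, and let $\theta^{(n)}$ act entrywise on $M_n(\A)$. Suppose
that $K=\|\theta^{(n)}\|>1$. Let $a_j\in M_n(\A)$ have norm at most $1$, and
let $x_j\in\H^n$ be unit vectors with $\|\theta^{(n)}(a_j)x_j\|\to K$. Then
\[
  \ip{\theta^{(n)}(a_j)x_j}{(B_j\otimes I)x_j}\to0
\]
for each bounded sequence $(B_j)$ in $M_n(\C)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
It suffices to prove the estimate with the maximum taken over
$\overline\Omega$, where $\Omega$ is a smoothly bounded convex domain that
contains $W^\rho(T)$ and has $0\notin\partial\Omega$. By
Lemma~\ref{lem:dichotomy}, $\sigma(T)\subset\Omega$. For $z\in\partial\Omega$
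with outer unit normal $\nu$, put
\[
  b(z)=\Re(\overline\nu z),\qquad
  c(z)=\frac{2\max(0,-b(z))}{|z|^2},
\]
and let $P(z)=2\Re\big(\nu(z-T)^{-1}\big)+c(z)$.

We claim that $P(z)\ge0$. By density, it is enough to test this on
$v=(z-T)h$ with $h$ admissible. Write $\lambda=t\zeta$, where
$t=1/\xi\in(0,1]$. Since $\Re(\overline\nu\zeta)\le b(z)$, we have
\[
  \Re\ip{\nu(z-T)^{-1}v}{v}=\Re\big(\overline\nu(z-\lambda)\big)\ge(1-t)b(z).
\]
Equation \eqref{eq:quadratic} gives
$\|(T-\lambda)h\|^2\ge(\xi-1)|\lambda|^2=t(1-t)|\zeta|^2$, so
\[
  \|v\|^2\ge|z-t\zeta|^2+t(1-t)|\zeta|^2
  =(1-t)|z|^2+t|z-\zeta|^2\ge(1-t)|z|^2 .
\]
The last two displays prove the claim.

If $0\in\Omega$, then $c=0$. Otherwise $c(z)|dz|=2|d\arg z|$ on the arc where
$b<0$. This is the part of $\partial\Omega$ that is visible from the origin,
and it subtends an angle less than $\pi$. In both cases
$\int c\,|dz|\le2\pi$, and so $\frac1{2\pi}\int P\,|dz|\le3$.

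Let $\A$ be the algebra of functions continuous on $\overline\Omega$ and
holomorphic in $\Omega$. For $F$ in the closed unit ball of $M_n(\A)$, the
operator
\[
  \Phi(F)=\frac1{2\pi}\int_{\partial\Omega}F(z)\otimes P(z)\,|dz|
  =F(T)+G(T)^*+B\otimes I
\]
has norm at most $3$. Here $B=\frac1{2\pi}\int Fc\,|dz|$ has norm at most $1$,
and
\[
  G(w)=\frac1{2\pi i}\int_{\partial\Omega}\frac{F(z)^*}{z-w}\,dz
  \qquad(w\in\Omega).
\]
For a smoothly bounded convex domain, the map that sends $f\in\A$ to the Cauchy
transform of $\overline f$ is a contraction of $\A$ into itself
\cite[Lemma 2.1]{CP}. Applying this to the functions $\ip{F(z)a}{a'}$, for unit
vectors $a,a'\in\C^n$, shows that $G$ belongs to the closed unit ball of
$M_n(\A)$.

Let $K$ be the norm of $F\mapsto F(T)$ on $M_n(\A)$. It is finite by Cauchy's
formula, and we may assume that $K>1$. Choose $F_j$ in the closed unit ball and
unit vectors $x_j$ such that $R_j=F_j(T)$ satisfies $\|R_jx_j\|\to K$. Let
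$G_j$ correspond to $F_j$. We conclude as in \cite{RS}. Since
$R_j^*R_jx_j-K^2x_j\to0$,
\[
  K^2|\ip{x_j}{G_j(T)R_jx_j}|
  =|\ip{R_jx_j}{(F_jG_jF_j)(T)x_j}|+o(1)\le K^2+o(1).
\]
By Lemma~\ref{lem:HM}, the scalar term in $\Phi(F_j)$ contributes $o(1)$ to
$\ip{\Phi(F_j)x_j}{R_jx_j}$. Therefore
\[
  3K\ge\Re\ip{\Phi(F_j)x_j}{R_jx_j}\ge K^2-1+o(1),
\]
which gives $K\le(3+\sqrt{13})/2$.
\end{proof}

\section{Proof of the criterion}\label{sec:criterion}

When $E_0=I$, the next lemma is \cite[Lemma 1]{LS}, and we follow the proof
given there. The additional observation is that an operator commuting with $S$
has the same expectation at the left and right singular vectors of $S$. This
allows $E_0$ to be non-scalar, and even non-selfadjoint, at no cost in the
constant.

\begin{lemma}\label{lem:weighted}
Let $S\in B(\H)$, and let $(E_n)_{n\ge0}$ be a bounded sequence of operators
that commute with $S$. Suppose that $V\in B(\H,\K)$ is bounded below, that
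$U\in B(\K)$ is a contraction, and that
\begin{equation}\label{eq:dilation}
  V^*U^nV=S^nE_0+E_n^*\qquad(n\ge0).
\end{equation}
Then $\|S\|\le2$.
\end{lemma}

\begin{proof}
The case $n=0$ of \eqref{eq:dilation} says that $2\Re E_0=V^*V$. So $E_0$ is
invertible, and \eqref{eq:dilation} shows that $S$ is power bounded.

Suppose that $K=\|S\|>2$. Passing to ultrapowers of $\H$ and $\K$ preserves the
hypotheses and the norm of $S$. We may therefore assume that there are unit
vectors $x$ and $y$ with $Sx=Ky$ and $S^*y=Kx$. If $E$ commutes with $S$, then
\begin{equation}\label{eq:same}
  \ip{Ey}{y}=K^{-1}\ip{SEx}{y}=\ip{Ex}{x}.
\end{equation}
Define
\[
  e_n=\Re\ip{E_nS^nx}{x},\qquad u=Vy-UVx .
\]
The sequence $(e_n)$ is bounded. By \eqref{eq:same},
$\|Vx\|^2=\|Vy\|^2=2e_0$, and this number is positive. The case $n=1$ of
\eqref{eq:dilation} gives
\begin{equation}\label{eq:upper}
  \|u\|^2\le4e_0-2\Re\ip{(SE_0+E_1^*)x}{y}=(4-2K)e_0-\frac{2e_1}{K}.
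\end{equation}

To bound $e_1$ from below, fix $n\ge1$ and put $w=S^ny$. Then $S^{n+1}x=Kw$, so
\begin{align*}
  \ip{U^nu}{Vw}
  &=\ip{(S^nE_0+E_n^*)y-(S^{n+1}E_0+E_{n+1}^*)x}{w}\\
  &=(1-K)\ip{E_0w}{w}+\ip{y}{E_nS^ny}-K^{-1}\ip{x}{E_{n+1}S^{n+1}x}.
\end{align*}
We take real parts, and use \eqref{eq:same} together with
$2\Re\ip{E_0w}{w}=\|Vw\|^2$. This yields
\[
  e_n-\frac{e_{n+1}}{K}\ge\frac{K-1}{2}\|Vw\|^2-\|u\|\,\|Vw\|
  \ge-\frac{\|u\|^2}{2(K-1)} .
\]
Multiplying by $K^{-n}$ and summing over $n\ge1$, we obtain
\[
  \frac{e_1}{K}\ge-\frac{\|u\|^2}{2(K-1)^2}.
\]
Now \eqref{eq:upper} becomes
\[
  \Big(1-\frac1{(K-1)^2}\Big)\|u\|^2\le(4-2K)e_0 .
\]
The left side is nonnegative and the right side is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first construct the weight. Let $X(z)=(z-T)^*L(z)$, so that
$Q(z,h)=\ip{X(z)h}{h}$. For $z\in\partial\Omega$, the convex set
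$\overline{W(X(z))}$ does not contain $0$. Hence there is $c\in\C$ such that
$\Re(cX(z))$ is positive and invertible. The numbers $c$ with this property
form a convex set, and each of them also works at all nearby points $z$. A
partition of unity therefore gives a continuous function
$c:\partial\Omega\to\C\setminus\{0\}$ and a number $\delta>0$ with
\[
  \Re\big(c(z)X(z)\big)\ge\delta\qquad(z\in\partial\Omega).
\]

For every unit vector $h$, the function $c\,Q(\cdot,h)$ has positive real part.
So the winding number of $c$ is $1$. The outer unit normal $\nu$ also has
winding number $1$, and thus $c/\nu=e^{g}$ for a continuous function $g$ on
$\partial\Omega$. By the Walsh--Lebesgue theorem \cite[Chapter II]{Gam}, every
real continuous function on a Jordan curve is a uniform limit of imaginary
parts of polynomials. Choose a polynomial $q$ with $\Im q$ close to $\Im g$,
and set $m=e^q$. Then
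\[
  m\nu=e^{\Re(q-g)}\,e^{i\Im(q-g)}\,c .
\]
If the approximation is good enough, it follows that $\Re(m\nu X)$ is bounded
below on $\partial\Omega$ by a positive constant. Put
\[
  \Gamma(z)=L(z)(z-T)^{-1}=\big((z-T)^{-1}\big)^*X(z)(z-T)^{-1}.
\]
Then
\[
  P(z)=\frac1\pi\Re\big(m(z)\nu(z)\Gamma(z)\big)
\]
is also bounded below on $\partial\Omega$ by a positive constant.

Let $f$ be holomorphic near $\overline\Omega$, with $|f|\le1$ on
$\overline\Omega$. Set $S=f(T)$ and
\[
  E_n=\frac1{2\pi i}\int_{\partial\Omega}
  \overline{f(z)}^{\,n}\,m(z)\Gamma(z)\,dz\qquad(n\ge0).
\]
These operators form a bounded sequence. They commute with $T$, and hence with
$S$. The function $(f(z)^n-S^n)(z-T)^{-1}$ extends holomorphically to a
neighborhood of $\overline\Omega$. By Cauchy's theorem,
\[
  \frac1{2\pi i}\int_{\partial\Omega}f(z)^nm(z)\Gamma(z)\,dz=S^nE_0 .
\]
Since $dz=i\nu\,|dz|$, we conclude that
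\[
  \int_{\partial\Omega}f(z)^nP(z)\,|dz|=S^nE_0+E_n^*\qquad(n\ge0).
\]
Let $\K=L^2(\partial\Omega,|dz|;\H)$, let $(Vh)(z)=P(z)^{1/2}h$, and let $U$ be
multiplication by $f$. Then $V$ is bounded below, $U$ is a contraction, and the
last identity is \eqref{eq:dilation}. Lemma~\ref{lem:weighted} gives
$\|f(T)\|\le2$.
\end{proof}

\end{document}
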